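# Linear rotor in a resonant ideal Bose gas: critical density and giant Borromean clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear rotor in an ideal Bose gas near the threshold for binding, where diagonalization with one and two phonons has indicated a many-body instability of the angulon. We derive the ground-state energy for arbitrary phonon number and total angular momentum, with matching upper and lower bounds. First, we show that stability is lost at the binding threshold of a rotor with *fixed* orientation, strictly before a rotor-boson bound state exists. Second, we find a critical condensate density $n_c$, proportional to the rotational constant. Below $n_c$, the energy remains finite at the resonance. Above $n_c$, it diverges, and the rotational populations approach a Boltzmann distribution in which every single level has vanishing weight. Third, we show that the smallest cluster bound by the rotor just beyond the resonance contains $27\pi n_ca^3+O(a^2)$ bosons, where $a$ is the fixed-orientation scattering length.

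## I. Introduction

The angulon describes a molecule whose rotation is dressed by a bosonic bath [1,2]. In its original form, the theory couples the rotor linearly to phonons and therefore does not describe rotor-boson bound states. Dome, Volosniev, Ghazaryan, Safari, Schmidt and Lemeshko [3] included the two-phonon terms and diagonalized the resulting ideal-gas Hamiltonian with at most two phonons. They found that a shallow bound state of an anisotropic potential washes out the angulon. They also observed that rotation raises the two-body threshold for binding, an effect familiar from dipole-bound anions [4].

That study leaves open what the instability becomes when the phonon number is unrestricted. The question matters because a static impurity at resonance attracts an unbounded number of ideal bosons [5,6]. Other many-phonon treatments of the angulon use mean-field or variational states [7–10]. For a light mobile impurity, Christianen, Cirac and Schmidt used Gaussian states to identify cooperative binding and a Landau-type first-order instability [11]. Their picture is the closest in spirit to ours. To our knowledge, no controlled solution has been given for a rotor near resonance.

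Here we give one for the model of Ref. [3]. Near the resonance, the energy is the minimum of an explicit function of one variable, with an error bound that holds for every phonon cutoff. This determines where the instability occurs, how many phonons it involves, and the state in which it leaves the rotor. The results are asymptotic and concern low-energy states and stability. We do not compute spectral line shapes.

Section II defines the model, and Sec. III introduces the one-boson quantities. Section IV presents the energy and the stability criterion. We turn to bound clusters in Sec. V and to the state of the rotor in Sec. VI, and we summarize in Sec. VII. The proofs are in Appendixes A–E.

## II. Rotor in an Ideal Condensate Beyond Linear Coupling

### A. Hamiltonian

*Laboratory frame.* We set $\hbar=1$. The rotor has orientation $\Omega\in S^2$, angular momentum $\mathbf J$ and rotational constant $B>0$. The bosons have mass $m$ and condensate density $n_0$. With the constant mean-field shift omitted, the ideal-gas Hamiltonian of Ref. [3] is

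$$
H=B\mathbf J^2+d\Gamma(h_\Omega)+\sqrt{n_0}\,\big[b^\dagger(V_\Omega)+b(V_\Omega)\big],\qquad h_\Omega=-\frac{\nabla^2}{2m}+V_\Omega .\tag{1}
$$

Here $d\Gamma(h)=\int b^\dagger_{\mathbf r}\,h\,b_{\mathbf r}\,d^3r$, and $b(f)=\int f(\mathbf r)\,b_{\mathbf r}\,d^3r$ for real $f$. We often suppress the index $\Omega$.

### B. Parameters

The potential is a finite sum of multipoles,

$$
V_\Omega=g\,v_\Omega=\sum_\lambda V^{(\lambda)},\qquad V^{(\lambda)}=g\,v_\lambda(r)P_\lambda(\hat{\mathbf r}\cdot\Omega),\qquad |v_\lambda(r)|\le \frac{C}{(1+r)^{6}},\tag{2}
$$

with overall strength $g\ge0$. We assume that $v$ is not spherically symmetric and that it is negative on a set of positive measure. This includes the anisotropic Gaussian potentials of Ref. [3]. The partial waves of the bosons are not truncated.

### C. Definitions

*Phonon cutoff.* Let $E_{N,L}$ be the infimum of $\langle H\rangle$ over normalized states with total angular momentum $L$ and at most $N$ phonons. We write $E_N=\inf_L E_{N,L}$. The untruncated energy is $E_{\infty,L}=\lim_{N\to\infty}E_{N,L}$. The calculations of Ref. [3] have $N=1,2$.

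*Constants.* Positive constants $c$ and $C$, and those in $O(\cdot)$, may depend on $v$, $m$, $B$ and an upper bound for $n_0$. They do not depend on $g$, $N$ or $L$. We write $x_+=\max(x,0)$.

## III. One-Boson Problem

Let $g_c$ be the largest coupling for which $h_\Omega\ge0$. This is the threshold for binding at fixed orientation, and a subscript $c$ on $h$ or $V$ denotes $g=g_c$. At this coupling there is a zero-energy resonance,

$$
h_c\phi=0,\qquad \phi>0,\qquad \phi(\mathbf r)\simeq 1/r\quad(r\to\infty).
$$

The scattering length at fixed orientation is defined by $2\pi a/m=\int V-\langle V,h^{-1}V\rangle$. Its inverse changes from negative to positive as $g$ passes through $g_c$.

Tilting the rotor by a small angle $\theta$ against a frozen cloud $\phi$ costs the energy $K\theta^2$, where

$$
K=-\frac14\sum_\lambda\lambda(\lambda+1)\int V^{(\lambda)}_c\phi^2\,d^3r .\tag{3}
$$

Appendix A shows that $K>0$. This stiffness defines the critical density

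$$
\boxed{\;n_c=\frac{m^2BK}{4\pi^2}=\frac{mB}{8\pi}\sum_\lambda\lambda(\lambda+1)\,\frac{\partial a^{-1}}{\partial\ln g_\lambda}\bigg|_{g_c}\;}\tag{4}
$$

where $g_\lambda$ scales the multipole $\lambda$ alone. For the potentials of Ref. [3], $n_c=(mB/4\pi)\,g_1\,\partial a^{-1}/\partial g_1$. Thus $n_c$ follows from a static scattering problem. We abbreviate

$$
\delta=\sqrt{n_0}-\sqrt{n_c}.
$$

## IV. Energy at Arbitrary Phonon Number

Define

$$
F_N(\beta)=\frac{2\pi}{m}\left[\frac{\pi\beta^4}{N}-\frac{\beta^2}{a}-2\delta\beta\right],\qquad \mathcal E_N=\min_{\beta\ge0}F_N(\beta)=F_N(\beta_*).\tag{5}
$$

**Theorem 1.** *For all $g$ in a fixed neighborhood of $g_c$, all $N\ge1$ and all $L\ge0$,*

$$
|E_{N,L}-\mathcal E_N|\le C\big[1+N(a^{-1})_+^3\big].\tag{6}
$$

The error is thus bounded for every $N$ when $g\le g_c$, and for $N=O(a^3)$ when $g>g_c$.

Equation (5) has a simple interpretation. Near the rotor, the boson field is $\beta\phi$. The quartic term is the cost of building this field from only $N$ phonons. The cloud confines the rotor in the potential $K\beta^2\theta^2$, whose zero-point energy is $2\sqrt{BK}\,\beta$. This energy is linear in $\beta$, exactly like the gain from coupling to the condensate. The two cancel at $n_0=n_c$.

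### A. Without a cutoff

Letting $N\to\infty$ in Eq. (6) for $g<g_c$ gives

$$
\boxed{\;E_{\infty,L}=\frac{2\pi a}{m}\big(\sqrt{n_0}-\sqrt{n_c}\,\big)_+^2+O(1)\qquad(a\to-\infty).\;}\tag{7}
$$

For a static impurity, the energy $2\pi an_0/m$ diverges at every density. Rotation removes this divergence for $n_0\le n_c$.

**Corollary.** *In each $L$ block, $H$ is bounded below if and only if either $g<g_c$, or $g=g_c$ and $n_0\le n_c$.*

For $g<g_c$, completing the square gives $H\ge-n_0\langle V,h^{-1}V\rangle$. At $g=g_c$, the claim follows from Eq. (6). Slightly above $g_c$, Eq. (6) gives $E_{N,L}\le-Na^{-2}/(2m)+CNa^{-3}+O(\sqrt N)\to-\infty$. Since $E_{\infty,L}$ is concave in $g$ and finite at $g=0$, it is then $-\infty$ for all $g>g_c$.

### B. With a cutoff

At $g=g_c$ and $n_0>n_c$, the truncated energies diverge slowly:

$$
E_{N,L}=-\frac{3\pi}{m}\,\delta^{4/3}\Big(\frac{N}{2\pi}\Big)^{1/3}+O(1).
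$$

For $g>g_c$ and $n_0<n_c$, the minimizer is $\beta_*=0$ until $N$ reaches

$$
N_*=27\pi\,\delta^2a^3,\tag{8}
$$

where it jumps to $3|\delta|a$. A diagonalization with $N<N_*$ therefore returns a bounded energy, although the untruncated Hamiltonian has no lower bound. The bound-state branches of Ref. [3] lie at $g>g_c$, so they cannot converge to ground states as the cutoff is removed.

## V. Without the Bath: Borromean Clusters

For $n_0=0$, the boson number is conserved. Let $N_c$ be the smallest $N$ with $E_N<0$.

**Theorem 2.** *For $n_0=0$ and $g\downarrow g_c$,*

$$
N_c=27\pi\,n_c\,a^3+O(a^2).\tag{9}
$$

The essential spectrum for $N_c$ bosons starts at $E_{N_c-1}=0$ by the HVZ theorem [12], so this cluster is a true bound state. None of its subsystems is bound. It is therefore a many-particle Borromean state [13], although the bosons do not interact with each other. They bind by sharing the cost of orienting the rotor.

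Equivalently, $N$ bosons first bind when $a^{-1}=(27\pi n_c/N)^{1/3}+O(N^{-2/3})$. Since $N_c>1$ near $g_c$, the two-body threshold of the rotating molecule lies strictly above $g_c$. In the window between these two thresholds, $H$ is unbounded below although no rotor-boson bound state exists.

Equations (7) and (9) contain the same constant $n_c$. The ratio $N_c/(n_ca^3)\to27\pi$ is therefore independent of $B$ and of the shape of the potential.

## VI. Fate of the Angulon

Let $p_j$ be the probability that $\mathbf J^2=j(j+1)$, summed over all states of the bath.

**Theorem 3.** *(a) If $0\le g\le g_c$ and $n_0<n_c$, then*

$$
H\ge B\,(1-n_0/n_c)\,\mathbf J^2-C,\tag{10}
$$

*where $C$ may depend on $n_0$.*

*(b) Fix $n_0$. Consider a sequence of pairs $(g,N)$ with $g\to g_c$, along which $N(a^{-1})_+^3$ is bounded, $\beta_*\to\infty$, and $\mathcal E_N\le-c\beta_*$. The value $N=\infty$ is allowed when $g<g_c$. Take any normalized states with at most $N$ phonons and $\langle H\rangle=\mathcal E_N+o(\beta_*)$. With $\sigma=\beta_*\sqrt{K/B}$,*

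$$
\sum_{j(j+1)>x\sigma}p_j\longrightarrow e^{-x}\qquad\text{for every }x>0.\tag{11}
$$

For $\beta_*>0$ one has $\mathcal E_N=-(2\pi/m)\beta_*(\pi\beta_*^3/N+\delta)$. The condition $\mathcal E_N\le-c\beta_*$ is thus automatic for $n_0>n_c$. For $n_0<n_c$, it holds when $N/N_*$ stays above a constant larger than one. We can now distinguish three regimes.

(i) *Bounded rotational excitation* ($g\le g_c$, $n_0<n_c$). Start from a bare rotor of angular momentum $L$. Energy conservation and Eq. (10) give $\langle\mathbf J^2(t)\rangle\le[L(L+1)+C/B]/(1-n_0/n_c)$ at all times, even on resonance.

(ii) *Washed-out angulon* ($g\uparrow g_c$, $n_0>n_c$). Equation (11) is the distribution function of a classical rotor at the temperature

$$
k_BT=B\sigma=\frac{2\pi|a|}{m}\sqrt{n_c}\,\big(\sqrt{n_0}-\sqrt{n_c}\,\big).
$$

The bath is at zero temperature, and this distribution comes from entanglement with it. Since the limiting law is continuous, $\max_jp_j\to0$. In particular, the residue vanishes in every $L$ block. This is stronger than the orthogonality catastrophe of an isotropic impurity [6], for which $j$ remains sharp.

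(iii) *Collapse* ($g>g_c$). There is no ground state. At a finite cutoff $N=O(a^3)$, the lowest states again obey Eq. (11) under the conditions just stated.

## VII. Summary and Outlook

We determined the low-energy behavior of the beyond-linear-coupling angulon near resonance without restricting the number of phonons. The many-body instability is located at the fixed-orientation threshold. Anisotropy has two effects there. It keeps the energy finite below the critical density (4), and it spreads the rotor over a diverging number of levels above it. The same density fixes the size of the smallest bound cluster.

Two problems remain open. The first is the lifetime of the dressed rotor for $g>g_c$ and $n_0<n_c$, where $F_N$ has a barrier. The second is boson-boson repulsion. Heuristically, a scattering length $a_{\rm bb}$ adds $(2\pi a_{\rm bb}/m)\beta^4\int\phi^4$ to Eq. (5) and so acts like a finite $N$. We have not proved this. Corrections of this kind must be understood before the results are applied to molecules in helium.

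## Appendix A: One-Boson Estimates

In the appendixes we set $2m=1$, fix a unit of length, and write $\eta=1/a$. Then $4\pi\sqrt{n_c}=\sqrt{BK}$. We assume that $|\eta|$ is small and use the norms $\|f\|_\pm=\|(1+r)^{\pm3}f\|_2$. Hardy's inequality gives $\|f\|_-\le2\|\nabla f\|$. A function is called *axial* if it is invariant under rotations about $\Omega$, and $P_0$ projects onto such functions.

*Resonance.* We use standard threshold theory [14]. On $\dot H^1(\mathbb R^3)$, with norm $\|\nabla f\|$, the operator $(-\nabla^2)^{-1}(-v)$ is compact and self-adjoint. Its largest eigenvalue $1/g_c$ is simple and has a positive, hence axial, eigenfunction $\phi=-(-\nabla^2)^{-1}V_c\phi$. This integral equation gives $\phi\in C^1$, $\phi=O(r^{-1})$ and $\nabla\phi=O(r^{-2})$.

The $1/r$ tail of $\phi$ cannot vanish. Indeed, let $y(r)>0$ be $r$ times the spherical mean of $\phi$. Then $|y''|\le Cr^{-6}y$. If $y(\infty)=0$, two integrations give $\sup_{s\ge r}y\le Cr^{-4}\sup_{s\ge r}y$, which is impossible for large $r$. Our normalization therefore reads $\int V_c\phi=-4\pi$.

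Let $V$ be any potential of the form (2) close to $V_c$. On $\dot H^1$, the form $h$ has one eigenvalue near zero, equal to $\int(V-V_c)\phi^2/\|\nabla\phi\|^2$ to first order. The rest of its spectrum is bounded away from zero. Inserting this in the definition of $a$ gives

$$
4\pi\eta=-\int(V-V_c)\phi^2+\text{second order}.\tag{A1}
$$

This proves the second form of Eq. (4). It also shows that $\eta$ is proportional to $g-g_c$ to first order, with a positive coefficient.

*Reference mode.* Choose a real radial $w\in C_c^\infty$ with $\|w\|=1$ and $\langle w,\phi\rangle=1$. Such a function is obtained by dilating a positive bump. It does not depend on $\Omega$. Put

$$
\hat\beta=\sqrt{b^\dagger(w)b(w)},\qquad f^\perp=f-\langle f,\phi\rangle w,\qquad H^0=B\mathbf J^2+d\Gamma(h_c).
$$

The form $h_c$ has kernel $\mathbb C\phi$ and a gap in $\dot H^1$, and $\langle w,\phi\rangle\neq0$. Hence

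$$
\langle\xi,h\xi\rangle\ge c\|\nabla\xi\|^2\qquad\text{if }\langle w,\xi\rangle=0.\tag{A2}
$$

At $g=g_c$, this gives $\|\psi-\langle w,\psi\rangle\phi\|_-^2\le C\langle\psi,h_c\psi\rangle$ for all $\psi$. Two consequences are

$$
\|b(f^\perp)\Psi\|^2\le C\|f\|_+^2\langle d\Gamma(h_c)\rangle,\qquad d\Gamma(h)\ge\tfrac12d\Gamma(h_c)-C|\eta|\hat\beta^2 .\tag{A3}
$$

Here and below, $f$ may depend on $\Omega$, and its norm is then the supremum over $\Omega$.

*Torque.* Define the tangent vector fields $\mathbf u=\nabla_\Omega\phi_\Omega$ and $\boldsymbol\tau=\phi_\Omega\nabla_\Omega V_{c,\Omega}$, and let $D=\operatorname{div}_\Omega\boldsymbol\tau$. The norms $\|\boldsymbol\tau\|_+$ and $\|D\|_+$ are finite, and $D$ is axial. Differentiating $h_c\phi=0$ gives $h_c\mathbf u=-\boldsymbol\tau$, with $\mathbf u\in\dot H^1$.

The two components of $\mathbf u$ vary as the cosine and sine of the azimuth about $\Omega$. Thus $\langle u_i,h_cu_k\rangle=K'\delta_{ik}$. We have $K'>0$ by Eq. (A2), because $\phi$ is not radial when $V_c$ is not.

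Axial symmetry gives $\langle\boldsymbol\tau,\phi\rangle=0$. The divergence of this identity is $\langle D,\phi\rangle=2K'$. On the other hand, $D=\phi\,\Delta_\Omega V_c+\mathbf u\cdot\nabla_\Omega V_c$ gives $\langle D,\phi\rangle=4K-2K'$ by Eq. (3). Therefore

$$
K'=K>0,\qquad\langle D,\phi\rangle=2K .\tag{A4}
$$

*Cloud of finite size.* For $\kappa>0$, let $\phi_\kappa=-(-\nabla^2+\kappa^2)^{-1}V_c\phi$ and $\epsilon=\kappa+|\eta|$. Expanding the Yukawa kernel gives $\phi_\kappa=\phi-\kappa+O(\kappa^2(1+r))$. We also have $(h+\kappa^2)\phi_\kappa=V\phi_\kappa-V_c\phi$, and the kernel of $(-\nabla^2+\kappa^2)^{-2}$ is $e^{-\kappa r}/(8\pi\kappa)$. With Eq. (A1), we obtain for small $\kappa$

$$
\begin{gathered}
\|(h+\kappa^2)\phi_\kappa\|_+\le C\epsilon,\qquad\|\phi_\kappa\|^2=\frac{2\pi}{\kappa}[1+O(\kappa)],\\
\langle\phi_\kappa,(h+\kappa^2)\phi_\kappa\rangle=4\pi(\kappa-\eta)+O(\epsilon^2).
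\end{gathered}\tag{A5}
$$

**Lemma 1.** *Let $\psi^\sharp=P_0\psi-\langle w,\psi\rangle\phi$. There are $\kappa_0,c_1,C_1>0$ and $K_\eta=K(1+C|\eta|)$ such that, for $0\le\kappa\le\kappa_0$,*

$$
\langle\psi,(h+\kappa^2)\psi\rangle\ge\gamma(\kappa)|\langle w,\psi\rangle|^2+K_\eta^{-1}|\langle\boldsymbol\tau,\psi\rangle|^2+c_1\|\psi^\sharp\|_-^2,
$$

*where $\gamma(\kappa)=4\pi(\kappa-\eta)-C_1(\kappa^2+\eta^2)$.*

*Proof.* Since $h$ commutes with $P_0$, we treat the two sectors separately.

If $P_0\psi=0$, Eq. (A2) gives $\langle\psi,h\psi\rangle\ge(1-C|\eta|)\langle\psi,h_c\psi\rangle$. Bessel's inequality for the form $h_c$ and the vectors $u_1,u_2$ gives $\langle\psi,h_c\psi\rangle\ge K^{-1}|\langle\boldsymbol\tau,\psi\rangle|^2$.

If $\psi$ is axial and $\kappa>0$, write $\psi=\alpha\phi_\kappa+\xi$ with $\langle w,\xi\rangle=0$. Then $\alpha=\langle w,\psi\rangle[1+O(\kappa)]$. Equations (A2) and (A5) give

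$$
\langle\psi,(h+\kappa^2)\psi\rangle\ge[4\pi(\kappa-\eta)-C\epsilon^2]|\alpha|^2-C\epsilon|\alpha|\|\nabla\xi\|+c\|\nabla\xi\|^2 .
$$

Absorb the cross term by Cauchy–Schwarz and use $\|\psi^\sharp\|_-\le2\|\nabla\xi\|+C\kappa|\alpha|$. The case $\kappa=0$ follows by taking the limit. ∎

We increase $C_1$ if necessary so that $2\pi/C_1\le\kappa_0$. Let $\mathsf r$ be the operator with quadratic form $\|\psi^\sharp\|_-^2$, and let $\mathcal R=d\Gamma(\mathsf r)$. For axial $f$, we have $\langle f^\perp,\psi\rangle=\langle f,\psi^\sharp\rangle$, and therefore

$$
\|b(f^\perp)\Psi\|^2\le\|f\|_+^2\langle\mathcal R\rangle .\tag{A6}
$$

## Appendix B: Lower Bound

On states with at most $N$ phonons, $H$ is a bounded perturbation of $B\mathbf J^2+d\Gamma(-\nabla^2)$. It suffices to consider normalized $\Psi$ that are smooth in $\Omega$ and built from a finite-dimensional space $\mathfrak g$ of boson modes. We take $\mathfrak g$ to be spanned by real $C_c^\infty$ functions and to contain $w$. No constant below depends on $\mathfrak g$.

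Set $\tilde h=h-K_\eta^{-1}|\boldsymbol\tau\rangle\cdot\langle\boldsymbol\tau|-c_1\mathsf r$. Then

$$
H=d\Gamma(\tilde h)+H_{\rm rot}+c_1\mathcal R,\qquad H_{\rm rot}=B\mathbf J^2+K_\eta^{-1}b^\dagger(\boldsymbol\tau)\cdot b(\boldsymbol\tau)+2\sqrt{n_0}\operatorname{Re}b(V).\tag{B1}
$$

### 1. Cost of the cloud

We use IMS localization in an occupation number, in the spirit of Refs. [12,15]. Let $\Theta$ project onto $\hat\beta\ge1$.

**Lemma 2.** *Let the real functions $\chi_y$ satisfy $\int\chi_y^2\,dy=1$ and $\int(\chi_y')^2dy\le\Lambda^{-2}$, where the integral may be a sum. Let $h'$ be a real symmetric one-boson operator for which $f=(1-|w\rangle\langle w|)h'w$ obeys $\|f\|_+\le C$. Then, with $\chi_y=\chi_y(\hat\beta)$,*

$$
\Big|\langle d\Gamma(h')\rangle-\int\langle\chi_y\,d\Gamma(h')\,\chi_y\rangle\,dy\Big|\le C\Lambda^{-2}\|\Theta\Psi\|\big(\|\Theta\Psi\|+\|b(f^\perp)\Psi\|\big).
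$$

*Proof.* Let $\Pi_\nu$ project onto $\hat\beta^2=\nu$, and write $\Psi_\nu=\Pi_\nu\Psi$. The only part of $d\Gamma(h')$ that changes $\nu$ is $b^\dagger(w)b(f)+\text{H.c.}$ The difference to be estimated is therefore $2\operatorname{Re}\sum_\nu e_\nu\langle b(w)\Psi_{\nu+1},b(f)\Psi_\nu\rangle$, where

$$
e_\nu=\tfrac12\int\big[\chi_y(\sqrt{\nu+1})-\chi_y(\sqrt\nu)\big]^2dy\le\frac{1}{2\Lambda^2(\nu+1)} .
$$

Since $f$ is orthogonal to $w$, we have $b(f)\Psi_\nu=\Pi_\nu b(f)\Psi=\langle f,\phi\rangle b(w)\Psi_{\nu+1}+\Pi_\nu b(f^\perp)\Psi$. Insert $\|b(w)\Psi_{\nu+1}\|=\sqrt{\nu+1}\,\|\Psi_{\nu+1}\|$ and sum with Cauchy–Schwarz. ∎

Apply Lemma 2 to $h'=\tilde h$ and $\chi_y(\beta)=\chi(\beta-y)$, where $\chi$ is smooth and supported in $[-1,1]$. The function $\tilde hw$ is axial and has bounded $\|\cdot\|_+$ norm. By Eq. (A6), the localization error is at most $C(1+\langle\mathcal R\rangle^{1/2})$.

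The operators $\chi_y$ preserve the total phonon number. On each localized state, Lemma 1 therefore gives $d\Gamma(\tilde h)\ge\gamma(\kappa)\hat\beta^2-\kappa^2N$, and we may choose $\kappa$ separately for each $y$. Define $k(\beta)=2\pi\beta^2/(N+C_1\beta^2)\le\kappa_0$. Then

$$
4\pi\kappa\beta^2-\kappa^2(N+C_1\beta^2)=\frac{4\pi^2\beta^4}{N+C_1\beta^2}-(N+C_1\beta^2)\,[\kappa-k(\beta)]^2 .
$$

Take $\kappa=k(y)$. Since $|k'(\beta)|\le C(N+C_1\beta^2)^{-1/2}$, the last term is bounded for $|\beta-y|\le1$. Integration over $y$ gives

$$
\langle d\Gamma(\tilde h)\rangle\ge\Big\langle\frac{4\pi^2\hat\beta^4}{N+C_1\hat\beta^2}-(4\pi\eta+C_1\eta^2)\hat\beta^2\Big\rangle-C\big(1+\langle\mathcal R\rangle^{1/2}\big).\tag{B2}
$$

### 2. Zero-point energy of the rotor

We resolve the bath in coherent states $|z\rangle$ with $z\in\mathfrak g$, as in Ref. [16]. Write $\Psi_z(\Omega)=\langle z|\Psi(\Omega)\rangle$, and let $d\mu$ be the measure for which $\int|z\rangle\langle z|\,d\mu=1$. Denote by $\mathbb E$ the average with the probability measure $|\Psi_z(\Omega)|^2d\mu\,d\Omega$. Antinormal ordering gives

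$$
\mathbb E\langle f,z\rangle=\langle b(f)\rangle,\qquad\mathbb E|\langle f,z\rangle|^2\le\|b(f)\Psi\|^2+\|f\|^2 .\tag{B3}
$$

Write $\langle w,z\rangle=\zeta e^{i\vartheta}$ with $\zeta\ge0$. The variable $\zeta^2$ is a mixture of Gamma variables $G_\nu$ of shape $\nu+1$, with weights $\|\Psi_\nu\|^2$. Each of them obeys $\mathbb E(\sqrt{G_\nu}-\sqrt\nu)^2\le\mathbb E[(G_\nu-\nu)^2/G_\nu]=1$. Hence, for any real $s$,

$$
|\mathbb E\zeta-\langle\hat\beta\rangle|\le1,\qquad[\mathbb E(\zeta-s)^2]^{1/2}\le\|(\hat\beta-s)\Psi\|+1 .\tag{B4}
$$

For each $z$, define a real vector field on the sphere,

$$
\mathbf Y=(BK_\eta)^{-1/2}\operatorname{Re}\big[e^{-i\vartheta}\langle\boldsymbol\tau,z\rangle\big].
$$

The phase $\vartheta$ does not depend on $\Omega$, because $w$ is radial. Integration by parts on the sphere gives

$$
\langle\mathbf J^2\rangle+\mathbb E|\mathbf Y|^2=\mathcal S+\mathbb E\operatorname{div}\mathbf Y,\qquad\mathcal S=\int|(\nabla_\Omega+\mathbf Y)\Psi_z|^2d\mu\,d\Omega\ge0 .
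$$

By Eq. (B3), $B\,\mathbb E|\mathbf Y|^2\le K_\eta^{-1}\|b(\boldsymbol\tau)\Psi\|^2+C$. By Eq. (A4), and since $\langle V,\phi\rangle=-4\pi g/g_c$,

$$
B\operatorname{div}\mathbf Y\ge\sqrt{B/K_\eta}\,\big(2K\zeta-|\langle D^\perp,z\rangle|\big),\qquad\operatorname{Re}\langle V,z\rangle\ge-4\pi\frac{g}{g_c}\zeta-|\langle V^\perp,z\rangle| .
$$

Both $D$ and $V$ are axial. Equations (A6), (B3) and (B4) now give

$$
\langle H_{\rm rot}\rangle\ge B\mathcal S-(8\pi\delta+C|\eta|)\langle\hat\beta\rangle-C\big(1+\langle\mathcal R\rangle^{1/2}\big).\tag{B5}
$$

### 3. Combined bound

Insert Eqs. (B2) and (B5) in Eq. (B1). The term $c_1\langle\mathcal R\rangle$ absorbs the square roots at a constant cost, and $|\eta|\beta\le1+\eta^2\beta^2$. We obtain

$$
\begin{gathered}
\langle H\rangle\ge\langle F_N^-(\hat\beta)\rangle+B\mathcal S-C_0,\\
F_N^-(\beta)=\frac{4\pi^2\beta^4}{N+C_1\beta^2}-(4\pi\eta+C_2\eta^2)\beta^2-8\pi\delta\beta .
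\end{gathered}\tag{B6}
$$

Taking $N\to\infty$ shows that this also holds without a cutoff.

It remains to compare $F_N^-$ with $F_N$. Put $\kappa=2\pi\beta^2/N$, $\epsilon=\kappa+|\eta|$ and $\mathcal M=1+N\eta_+^3$. We use the following implication:

$$
\epsilon\beta\le C(1+\eta_+\beta)\quad\Longrightarrow\quad\beta\le C\big(N^{1/3}+\sqrt{N\eta_+}\big)\ \text{ and }\ \epsilon^2\beta^2\le C\mathcal M .\tag{B7}
$$

The first conclusion follows from $2\pi\beta^3/N\le C(1+\eta_+\beta)$. Substituting it back gives the second.

The spectrum of $\hat\beta$ lies in $[0,\sqrt N]$. Suppose that $\beta$ is in this interval and $F_N^-(\beta)\le M$, where $M$ is a constant. Then the premise of Eq. (B7) holds. This is immediate for $\beta\le1$. For $\beta>1$, divide by $\beta$ and use $N+C_1\beta^2\le(1+C_1)N$ and the smallness of $|\eta|$. Since $0\le F_N-F_N^-\le C\epsilon^2\beta^2$, we conclude that

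$$
F_N^-(\beta)\le M\quad\Longrightarrow\quad F_N(\beta)\le F_N^-(\beta)+C_M\mathcal M .\tag{B8}
$$

Because $\mathcal E_N\le0$, Eqs. (B6) and (B8) with $M=0$ give $E_{N,L}\ge\mathcal E_N-C\mathcal M$. This is the lower bound in Theorem 1.

## Appendix C: Upper Bound

*Trial state.* If $\beta_*=0$, or if $N$ is below a fixed constant, the phonon vacuum already gives $E_N\le0\le\mathcal E_N+C$. Otherwise, put $\beta=\beta_*$ and $\kappa=2\pi\beta^2/N$. Stationarity of $F_N$ reads $(\kappa-\eta)\beta=\delta$, so Eq. (B7) applies. In particular, $\kappa\le C(N^{-1/3}+\eta_+)$ is small.

Let $\psi=\phi_\kappa/\|\phi_\kappa\|$, with axis $\hat{\mathbf z}$, and let $s=\lceil\sqrt N\rceil$. For the bath we take

$$
\Phi=s^{-1/2}\sum_{\nu=N-s+1}^{N}\psi^{\otimes\nu}.
$$

Up to factors $1+O(N^{-1/2})$, this state has $\langle d\Gamma(h')\rangle=N\langle\psi,h'\psi\rangle$ and $\langle b(f)\rangle=\sqrt N\langle f,\psi\rangle$. By Eq. (A5), these are the values in the classical field $\beta\phi_\kappa$, up to factors $1+O(\epsilon+\beta^{-1})$.

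For the rotor we take a wave function proportional to $e^{\sigma\cos\theta}$, with $\sigma=\beta\sqrt{K/B}$. It has $\langle\mathbf J^2\rangle=\sigma\langle\cos\theta\rangle\le\sigma$. Averaging the potential over this state multiplies $V^{(\lambda)}$ by

$$
\langle P_\lambda(\cos\theta)\rangle=1-\frac{\lambda(\lambda+1)}{4\sigma}+O(\sigma^{-2}).
$$

Equation (A5) also gives $\langle\phi_\kappa,h\phi_\kappa\rangle=2\pi\kappa-4\pi\eta+O(\epsilon^2)$. Using Eq. (3), the product state has energy at most

$$
B\sigma+\beta^2\Big(2\pi\kappa-4\pi\eta+\frac K\sigma\Big)-8\pi\sqrt{n_0}\,\beta+C(1+\epsilon^2\beta^2)=F_N(\beta)+C(1+\epsilon^2\beta^2).
$$

By Eq. (B7), $E_N\le\mathcal E_N+C\mathcal M$.

*Angular momentum.* We next show that $E_{N,L}\le E_{N-1}$ for every $L$. Take a multiplet with at most $N-1$ phonons, angular momentum $L'$, and energy close to $E_{N-1}$. We may assume that all its phonons are supported in a ball. Add one phonon of angular momentum $L+L'$ in a distant shell $R<r<2R$, and couple the total angular momentum to $L$. The energy changes by $O(R^{-2})$. The linear coupling to the shell has zero expectation, because the shell contains exactly one phonon. Letting $R\to\infty$ proves the inequality.

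For $N\ge2$, we have $\mathcal E_{N-1}-\mathcal E_N\le F_{N-1}(\beta_*)-F_N(\beta_*)\le2\kappa^2\le C$. For $N=1$, we use $E_{1,L}\le0\le\mathcal E_1+C$. This completes the proof of Theorem 1. ∎

## Appendix D: Threshold for Cluster Formation

Here $n_0=0$, $\eta>0$ and $N_*=27\pi n_c/\eta^3$. The function $F_N(\beta)/\beta$ is smallest at $\beta=\sqrt{N\eta/3\pi}$, with

$$
\min_{\beta>0}\frac{F_N(\beta)}{\beta}=8\pi\sqrt{n_c}\,\big(1-\sqrt{N/N_*}\big).\tag{D1}
$$

*Binding.* Take $N=\lceil N_*(1+A\eta)\rceil$ with $A\eta\le1$. Then Eq. (D1) gives $\mathcal E_N\le-8\pi n_cA$, while the error in Eq. (6) is bounded independently of $A$. For a large constant $A$, we get $E_N<0$.

*Absence of binding.* A bounded error in the energy does not exclude weakly bound states. We need one more estimate.

**Lemma 3.** $H^0\ge c\,\Theta$ *on the whole Fock space.*

*Proof.* Since $\phi$ is not radial, there are $\ell\ge1$ and a normalized real function $f\in C_c^\infty$, proportional to $P_\ell(\hat{\mathbf r}\cdot\hat{\mathbf z})$, for which $y(\Omega)=\langle f,\phi_\Omega\rangle$ is a nonzero spherical harmonic of degree $\ell$. This $f$ is orthogonal to $w$. Define

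$$
Q=[1+\hat\beta^2+b^\dagger(f)b(f)]^{-1/2},\qquad W=Q\,b(w),\qquad W'=Q\,b(f).
$$

The operators $W$ and $W'$ are contractions that act only on the bath. The sum $W^\dagger W+W'^\dagger W'$ projects onto states with at least one phonon in the modes $w$ and $f$, so it is at least $\Theta$.

Since $W'-yW=Q\,b(f^\perp)$, Eq. (A3) gives $\|(W'-yW)\Psi\|^2\le C\langle H^0\rangle$. The $j=0$ component $\Psi^{(0)}$ satisfies $\|\Psi-\Psi^{(0)}\|^2\le\langle H^0\rangle/2B$, so the same bound holds for $\|(W'-yW)\Psi^{(0)}\|^2$.

Now $W'\Psi^{(0)}$ has $j=0$, whereas $yW\Psi^{(0)}$ has $j=\ell$. The two vectors are orthogonal, so each has squared norm at most $C\langle H^0\rangle$. Also, $\|yW\Psi^{(0)}\|$ is a fixed positive multiple of $\|W\Psi^{(0)}\|$. Restoring $\Psi$ gives $\|W\Psi\|^2+\|W'\Psi\|^2\le C\langle H^0\rangle$. ∎

Let $N\le N_*(1-A\eta)$ and $\Lambda^2=c_0/\eta$. Choose functions of $\hat\beta$ with $\chi_1^2+\chi_2^2=1$ and derivatives $O(\Lambda^{-1})$, where $\chi_1$ is supported in $\hat\beta\le2\Lambda$ and $\chi_2$ in $\hat\beta\ge\Lambda$.

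On the range of $\chi_1$, we have $\hat\beta^2\le4\Lambda^2\Theta$. Equation (A3) and Lemma 3 then give $\chi_1H\chi_1\ge0$, provided that $c_0$ is small.

On the range of $\chi_2$, we claim that $F_N^-\ge C_0$. Otherwise, Eq. (B8) would give $F_N(\beta)\le C_3$ for some $\beta\ge\Lambda$, with $C_3$ independent of $A$. However:

- For $\Lambda\le\beta\le\sqrt{n_c}/\eta$, Eq. (5) gives $F_N(\beta)\ge4\pi\sqrt{n_c}\,\Lambda$.
- For $\beta\ge\sqrt{n_c}/\eta$, Eq. (D1) gives $F_N(\beta)\ge4\pi n_cA$.

Both values exceed $C_3$ when $A$ is large and $\eta$ is small. Equation (B6) therefore gives $\chi_2H\chi_2\ge0$.

The functions $\chi_i$ commute with $\mathbf J^2$. By Lemmas 2 and 3 and Eq. (A3), the localization error is at most $C_4\eta\langle H^0\rangle$. Hence $H+C_4\eta H^0\ge0$ on states with at most $N$ bosons.

This operator equals $1+C_4\eta$ times the Hamiltonian at the coupling $g'=g_c+(g-g_c)/(1+C_4\eta)$. The inverse scattering length at $g'$ is $\eta[1+O(\eta)]$, and every coupling slightly above $g_c$ arises as some $g'$. Thus $N_c\ge27\pi n_ca^3-Ca^2$, which completes the proof of Theorem 2. ∎

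## Appendix E: Rotational Populations

*Proof of Theorem 3(a).* For $n_0=0$, the claim follows from $h\ge0$. Otherwise, subtracting $B(1-n_0/n_c)\mathbf J^2$ from $H$ leaves a Hamiltonian with rotational constant $Bn_0/n_c$. By Eq. (4), its critical density equals $n_0$. It is therefore bounded below at $g=g_c$ by Theorem 1, and it is nonnegative at $g=0$. Since it is affine in $g$, the bound holds in between. ∎

*Proof of Theorem 3(b).* By density, we may take states of the form used in Appendix B.

*Step 1: amplitude of the cloud.* Put $x=\beta/\beta_*$, $p=\pi\beta_*^3/N$ and $q=\eta\beta_*$. Stationarity gives $q=2p-\delta$. By Eq. (B7), $p$ and $q$ are bounded, and it suffices to treat subsequences along which they converge. We have

$$
F_N(\beta)-\mathcal E_N=4\pi\beta_*(x-1)^2(px^2+2px+p+\delta),
$$

where $p+\delta\ge c$ by assumption. Moreover,

$$
\frac{F_N^-(\beta)}{4\pi\beta_*}=\frac{px^4}{1+o(1)x^2}-[q+o(1)]x^2-2\delta x .
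$$

For bounded $x$, this differs from $F_N/(4\pi\beta_*)$ by $o(1)$ uniformly. For $x$ above a large constant, it is at least $cx^2$. Indeed, either $p$ has a positive limit, or $p\to0$ and $q\to-\delta<0$. It follows that $F_N^--\mathcal E_N\ge\beta_*[c(x-1)^2-o(1)]$ for all $x\ge0$.

Equations (B6) and (B4) now give

$$
\mathcal S=o(\beta_*),\qquad\langle(\hat\beta-\beta_*)^2\rangle=o(\beta_*^2),\qquad\mathbb E(\zeta-\beta_*)^2=o(\beta_*^2).\tag{E1}
$$

By Eq. (A3), $\tfrac12\langle H^0\rangle\le\langle H\rangle+C\big(|\eta|\langle\hat\beta^2\rangle+\|\hat\beta\Psi\|+\langle H^0\rangle^{1/2}\big)$. Hence $\langle H^0\rangle=O(\beta_*)$.

*Step 2: angular coherence.* We derive a differential equation for a characteristic function, as in the Stein–Tikhomirov method [17]. Let $\Omega_\theta=\Omega\cos\theta+\mathbf e\sin\theta$, where $\mathbf e$ is a unit tangent vector. Write $\Psi_\theta=\Psi_z(\Omega_\theta)$. Let $\int$ denote integration over $z$ and $\Omega$ together with the average over $\mathbf e$. This measure is invariant under the geodesic flow. The addition theorem gives

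$$
\rho(\theta):=\int\overline{\Psi_\theta}\,\Psi_0=\sum_jp_jP_j(\cos\theta).
$$

Let $Y_\theta$ and $\tau_\theta$ be the components of $\mathbf Y$ and $\boldsymbol\tau$ along the geodesic at $\Omega_\theta$. Then $\partial_\theta\Psi_\theta=-Y_\theta\Psi_\theta$, up to a remainder whose $L^2$ norm is at most $\mathcal S^{1/2}$. By invariance of the measure, the derivative in $\rho'$ can be moved from $\Psi_\theta$ to $\Psi_0$ with a change of sign. Adding the two expressions gives

$$
2\rho'(\theta)=-\int(Y_\theta-Y_0)\,\overline{\Psi_\theta}\,\Psi_0+O(\mathcal S^{1/2}).\tag{E2}
$$

The function $f=(\tau_\theta-\tau_0)/\theta$ has bounded $\|\cdot\|_+$ norm. Since $\langle\tau_\theta,\phi_{\Omega_\theta}\rangle=0$ and $\langle\tau_i,u_k\rangle=-K\delta_{ik}$,

$$
\langle f,\phi_\Omega\rangle=\theta^{-1}\langle\tau_\theta,\phi_\Omega-\phi_{\Omega_\theta}\rangle\longrightarrow K\qquad(\theta\to0).
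$$

Therefore

$$
Y_\theta-Y_0=\theta\,(BK_\eta)^{-1/2}\Big\{[K+o(1)]\,\zeta+\operatorname{Re}\big[e^{-i\vartheta}\langle f^\perp,z\rangle\big]\Big\}.
$$

Equations (A3) and (B3) give $\mathbb E|\langle f^\perp,z\rangle|^2=O(\beta_*)$. Using Eq. (E1) and Cauchy–Schwarz in Eq. (E2), we obtain for $\theta=O(\sigma^{-1/2})$

$$
2\rho'(\theta)=-\sigma\theta\,\rho(\theta)+o(\sqrt\sigma).
$$

Since $\rho(0)=1$, it follows that $\rho(t/\sqrt\sigma)\to e^{-t^2/4}$ for every $t\ge0$.

*Step 3: distribution of $j$.* The bound $\langle H^0\rangle=O(\sigma)$ shows that the distributions of $j(j+1)/\sigma$ are tight. The Mehler–Heine formula [18] states that $P_j(\cos(s/j))\to J_0(s)$ as $j\to\infty$, uniformly for bounded $s$. Together these give

$$
\sum_jp_j\,J_0\big(t\sqrt{j(j+1)/\sigma}\,\big)\longrightarrow e^{-t^2/4}.
$$

The left side is the characteristic function of an isotropic planar random vector with squared length $j(j+1)/\sigma$. By Lévy's continuity theorem, this vector converges in distribution to a Gaussian whose squared length is exponential with mean one. This is Eq. (11). ∎
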